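\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\DeclareMathOperator{\hhom}{\mathsf{hom}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\Lan}{\mathsf{Lan}}

\begin{document}

\title{Short proofs for additive derivators and monoidal derivators}
\author{Claude}
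\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Groth's theorem that a strong, additive derivator takes values in pretriangulated categories. Collapsing the first vertex of a coherent diagram does not change the cones of its edges, and this yields the octahedral axiom. The rotation axiom, sign included, then follows from a computation with a $2\times 2$ matrix. Neither the group structure on loop objects nor a criterion for coCartesian squares is needed. We also give a short proof that monoidal model categories have biclosed monoidal derivators, assuming only cofibrant generation.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The main aim of this paper is to simplify the proof of a theorem of Groth \cite[Theorems 3.6 and 3.8]{Gro12}. If $\DD$ is a strong, additive derivator, then cofiber sequences and fiber sequences define a right and a left triangulation on every $\DD(J)$, and together these form a pretriangulation. We prove this under the same hypotheses and for the same triangles and the same adjunction $(\Sigma,\Omega)$.

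The existing proof consists mostly of references to the stable case \cite[Section 4]{Gro13}, which builds on work of Franke \cite{Fra96} and Maltsiniotis. That argument has two substantial parts. One constructs a concatenation of loops and shows that transposing the square which defines $\Omega X$ inverts loops; this accounts for the sign in the rotation axiom. One also builds diagrams on subposets of $[2]\times[2]$ and $[4]\times[2]$, for the rotation axiom and the octahedral axiom respectively, and finds the coCartesian squares in them by Franke's detection lemma and the pasting law. We know of no published proof for derivators which avoids these steps.

Here they are replaced by one universal property. Every coherent diagram $X_0\to X_1\to X_2$ has a universal map to a diagram of the form $0\to \bar X_1\to \bar X_2$, and by adjointness this map induces isomorphisms on the cones of all three edges. For diagrams of the second form the octahedral axiom is a tautology, so it holds in general. Next we form an octahedron on two consecutive maps of a triangle $(f,g,h)$. Its fourth triangle begins with the split monomorphism $\col{1}{h}$, whose cokernel is $(h,-1)$. This proves the rotation axiom and produces the sign.

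Several ingredients are borrowed. The description of the cone as a left adjoint is in \cite[Section 3]{Gro13}, and the lifting of a composable pair by means of a coherent square is in \cite[Section 4]{Gro13}. That an octahedral axiom and additivity can force a sign is an idea from the extriangulated categories of Nakaoka and Palu \cite[Section 3]{NP19}, who recover triangulations from their self-dual axioms when the shift is invertible. We use none of their results. Our verification that the two triangulations are compatible is the argument of \cite{Gro12}, rephrased in terms of the above universal property.

A second aim is to treat the principal monoidal result of the same paper, namely that a combinatorial monoidal model category has a biclosed monoidal derivator \cite[Theorem 2.18]{Gro12} (see also \cite{Cis08}). The original proof uses injective model structures. Groth, Ponto, and Shulman \cite[Section 9]{GPS14} reach all cofibrantly generated monoidal model categories by cycling adjunctions of two variables. We obtain that generality directly from projective model structures and an observation of Kock and To\"en \cite{KT05} about the unit. The ingredients of this part are standard, and the gain is more modest.

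The content of the sections is as follows. Section \ref{sec_cones} establishes the universal property and the octahedron for pointed derivators. Section \ref{sec_additive} adds the assumption of additivity and proves the main result (Theorems \ref{thm_right} and \ref{thm_pre}). Section \ref{sec_monoidal}, which is independent of the others, deals with model categories.

Two conventions are in force. Questions of size are ignored, as in \cite{Gro12}. Moreover, pointed, additive, and strong derivators are closed under passage to opposites, so we use the duals of our statements without separate proof.

\section{Cones in pointed derivators}\label{sec_cones}

\subsection{Reduced diagrams}

Recall that a \emph{derivator} $\DD$ assigns to small categories $J$ categories $\DD(J)$, contravariantly and 2-functorially. It takes coproducts to products, isomorphisms are detected by the evaluations $X\mapsto X_j$, and each restriction functor $u^\ast$ has adjoints $u_!\dashv u^\ast\dashv u_\ast$ satisfying Kan's formulas. We write $e$ for the terminal category, $p$ for any functor to $e$, and $[n]$ for the poset $(0<\dots<n)$. The derivator is \emph{pointed} if $\DD(e)$ has a zero object. It is \emph{strong} if the underlying diagram functor $\DD(J\times[1])\to\DD(J)^{[1]}$ is full and essentially surjective for all $J$.

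In this section $\DD$ is a pointed derivator. Besides the axioms we use three basic facts.
\begin{itemize}
\item[(K1)] If $u$ is fully faithful, then so are $u_!$ and $u_\ast$ \cite[Proposition 1.20]{Gro13}. We identify $u^\ast u_!$ and $u^\ast u_\ast$ with the identity.
\item[(K2)] If $u$ is a sieve, then the essential image of $u_\ast$ consists of the diagrams which vanish outside the image of $u$. The same holds for $u_!$ if $u$ is a cosieve \cite[Proposition 1.23]{Gro13}. These functors are called \emph{extensions by zero}.
\item[(K3)] An adjunction $l\dashv r$ of small categories induces an adjunction $r^\ast\dashv l^\ast$, since $\DD$ is a 2-functor. For example, $p^\ast\dashv 0^\ast$ for $0\colon e\to[n]$.
\end{itemize}

\begin{definition}
A diagram $V\in\DD([n])$ is \emph{reduced} if $V_0\cong 0$. A \emph{reduction} of $A\in\DD([n])$ is a map $q\colon A\to\bar A$ to a reduced diagram through which every map from $A$ to a reduced diagram factors uniquely. Dually, $V$ is \emph{coreduced} if $V_n\cong0$, and a \emph{coreduction} $c\colon\underline{A}\to A$ is a universal map from a coreduced diagram.
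\end{definition}

\begin{lemma}\label{lem_exist}
Every $A\in\DD([n])$ has a reduction.
\end{lemma}
\begin{proof}
Let $P\subseteq[n]\times[1]$ be the full subposet consisting of the top row $[n]\times\{0\}$ and the object $(0,1)$. Let $i\colon[n]\to P$ and $j\colon P\to[n]\times[1]$ be the inclusions, so that $i$ is a sieve, and put
\[
TA=j_!\,i_\ast A.
\]
By (K1) and (K2), the top row of $TA$ is $A$ and its bottom row $\bar A$ is reduced. Let $q\colon A\to\bar A$ be the natural map from the top row to the bottom row.

Let $V$ be reduced and let $\pi\colon[n]\times[1]\to[n]$ be the projection. Restriction to the two rows gives maps
\[
\hhom(\bar A,V)\longleftarrow\hhom(TA,\pi^\ast V)\longrightarrow\hhom(A,V).
\]
The left one is bijective by (K3), because $\pi$ is left adjoint to the inclusion of the bottom row. The right one is bijective because $j_!\dashv j^\ast$, because $j^\ast\pi^\ast V\cong i_\ast V$ by (K2), and because $i_\ast$ is fully faithful. The natural map between the rows of $\pi^\ast V$ is the identity, so the resulting bijection from left to right is composition with $q$.
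\end{proof}

The next lemma is the key to the whole proof.

\begin{lemma}\label{lem_key}
Let $q\colon A\to\bar A$ be a reduction in $\DD([n])$ and let $d\colon[1]\to[n]$ be any functor. Then $d^\ast q$ induces a bijection $\hhom(d^\ast\bar A,V)\to\hhom(d^\ast A,V)$ for every reduced $V\in\DD([1])$. In particular, $d^\ast q$ is a reduction if $d(0)=0$.
\end{lemma}
\begin{proof}
By adjointness it suffices to show that $d_\ast V$ is reduced. Passing to right adjoints in the equation $d^\ast p^\ast=p^\ast$ gives $0^\ast d_\ast\cong 0^\ast$, so $(d_\ast V)_0\cong V_0\cong0$.
\end{proof}

\subsection{The triangle of a coherent morphism}

Let $L=1_!$ and $R=0_\ast$ be the two extensions by zero $\DD(e)\to\DD([1])$. Thus $LX$ looks like $0\to X$ and $RX$ looks like $X\to0$. By (K1) and (K2), $L$ is an equivalence onto the reduced diagrams. Hence the reduction of $a\in\DD([1])$ can be written as
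\[
q_a\colon a\to LCa,
\]
and it is the unit of an adjunction $C\dashv L$. We call $Ca=(Ta)_{1,1}$ the \emph{cone} of $a$ and $\Sigma=CR$ the \emph{suspension}. Let $\rho_a\colon a\to Ra_0$ be the unique map which is the identity at $0$.

\begin{definition}\label{def_triangle}
The \emph{right triangle of} $a\in\DD([1])$ is
\[
\Delta(a)\colon\qquad a_0\xrightarrow{\ f_a\ }a_1\xrightarrow{\ g_a\ }Ca\xrightarrow{\ h_a\ }\Sigma a_0,
\]
where $f_a$ is the underlying morphism of $a$, $g_a=(q_a)_1$, and $h_a=C\rho_a$. A right triangle in $\DD(e)$ is \emph{distinguished} if it is isomorphic to some $\Delta(a)$.
\end{definition}

The triangle $\Delta(a)$ is functorial in $a$, and $g_a$ is invertible if $a$ is reduced. We use $g_{LX}$ to identify $CLX$ with $X$. Then $Cq_a$ is the identity of $Ca$, by a triangular identity.

Dually, the coreduction $c_b\colon RFb\to b$ of $b\in\DD([1])$ defines the \emph{fiber} functor $F$, which is right adjoint to $R$. We obtain the \emph{loop} functor $\Omega=FL$ and the left triangle $\Omega b_1\to Fb\to b_0\to b_1$. Composing adjunctions gives $\Sigma=CR\dashv FL=\Omega$. Explicitly, $\alpha\colon X\to\Omega Z$ and $\delta\colon\Sigma X\to Z$ are adjoint if and only if
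\begin{equation}\label{eq_adj}
c_{LZ}\circ R\alpha=L\delta\circ q_{RX}\colon\ RX\to LZ.
\end{equation}

For $A\in\DD([2])$ we denote the three edges by $A_{01},A_{02},A_{12}\in\DD([1])$. They are related by natural maps $A_{01}\to A_{02}\to A_{12}$, the first of which is the identity at $0$ and the second the identity at $1$.

\begin{lemma}\label{lem_sequence}
Let $A\in\DD([2])$ be the extension by zero of $a\in\DD([1])$ with $A_{01}=a$, and let $q\colon A\to\bar A$ be its reduction. Then $q_{01}$ and $q_{02}$ are reductions of $a$ and $Ra_0$. If we identify them with $q_a$ and $q_{Ra_0}$, the underlying diagram of $q$ becomes
\[
\xymatrix{
a_0\ar[r]^{f_a}\ar[d]&a_1\ar[r]\ar[d]^{g_a}&0\ar[d]\\
0\ar[r]&Ca\ar[r]_{h_a}&\Sigma a_0.
}
\]
\end{lemma}
\begin{proof}
The map $A_{01}\to A_{02}$ is $\rho_a$, and $q_{01}$ and $q_{02}$ are reductions by Lemma \ref{lem_key}. By naturality, $\bar A_{01}\to\bar A_{02}$ is the map induced by $\rho_a$ on reductions. Its component $\bar A_1\to\bar A_2$ is therefore $C\rho_a$.
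\end{proof}

These are the structures considered in \cite{Gro12}. Indeed, $TRX$ is the coCartesian square which defines $\Sigma X$ there, and for $A$ as in the lemma $TA$ is the diagram $T_\Sigma(a)$ from which the triangle of $a$ is read off. Its last corner is identified with $\Sigma a_0$ by the isomorphism from $TRa_0$ to the outer square which extends the identity of the top row. On bottom rows this isomorphism is the unique comparison of two reductions of $Ra_0$, which is the identification made in the lemma. So the right triangles agree, and dually so do the left ones. Finally, in the usual adjunction $(\Sigma,\Omega)$, adjoint maps are the two corner components of a map from the suspension square of $X$ to the loop square of $Z$. The rows of such a map satisfy \eqref{eq_adj}, so the adjunctions agree as well.

\subsection{The octahedron}

\begin{proposition}\label{prop_oct}
For every $A\in\DD([2])$ the following right triangle is distinguished:
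\[
O(A)\colon\qquad CA_{01}\longrightarrow CA_{02}\longrightarrow CA_{12}\xrightarrow{\ \Sigma g_{A_{01}}\circ\, h_{A_{12}}\ }\Sigma CA_{01}.
\]
\end{proposition}
\begin{proof}
The triangle $O(A)$ is functorial in $A$. By Lemma \ref{lem_key} and the Yoneda lemma, the reduction $A\to\bar A$ induces isomorphisms on the cones of all three edges. Hence $O(A)\cong O(\bar A)$, and we may assume that $A$ is reduced. By naturality of $g$,
\[
(g_{A_{01}},g_{A_{02}},\id)\colon\Delta(A_{12})\to O(A)
\]
is a morphism of triangles. It is invertible because $A_{01}$ and $A_{02}$ are reduced.
\end{proof}

\begin{corollary}\label{cor_oct}
Let $\DD$ be strong and let $\phi\colon a\to b$ be a map in $\DD([1])$ such that $\phi_0$ is invertible. Then there are distinguished right triangles
\[
a_1\xrightarrow{\phi_1}b_1\xrightarrow{g'}W\xrightarrow{h'}\Sigma a_1
\qquad\text{and}\qquad
Ca\xrightarrow{C\phi}Cb\xrightarrow{v}W\xrightarrow{\Sigma g_a\circ h'}\Sigma Ca
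\]
such that $vg_b=g'$ and $h'v=\Sigma(f_a\phi_0^{-1})\circ h_b$.
\end{corollary}
\begin{proof}
The assertion depends only on the isomorphism class of the arrow $\phi$. By strongness we may thus assume that $\phi$ is the map from the top row to the bottom row of some $S\in\DD([1]\times[1])$. Let $A$ be the restriction of $S$ to $(0,0)<(1,0)<(1,1)$. Then $\phi$ factors through the diagonal of $S$ as $a=A_{01}\to A_{02}\to b$. The second map has components $\phi_0$ and $\id$, so it is invertible, and we may assume that $\phi$ is the first map. Now take the triangles $\Delta(A_{12})$ and $O(A)$. The two equations express that $\Delta(A_{02})\to\Delta(A_{12})$ is a morphism of triangles.
\end{proof}

\section{Additive derivators}\label{sec_additive}

\subsection{The right and left triangulations}

A derivator $\DD$ is \emph{additive} if $\DD(e)$ is an additive category. For a category with finite products and coproducts, additivity means that the map from the initial to the final object, the maps $X\sqcup Y\to X\times Y$, and the shear maps are invertible. The evaluation functors preserve products and coproducts and jointly detect isomorphisms, so every $\DD(J)$ is then additive. The functors $u^\ast$, $L$, $R$, $C$, and $F$ have adjoints and are therefore additive. In particular, $\Sigma$ and $\Omega$ are additive and $\Delta$ preserves direct sums.

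For each $J$ the shift $\DD^J=\DD(J\times-)$ is a derivator \cite[Theorem 1.25]{Gro13}, and it is strong and additive if $\DD$ is. The functors $\Sigma$ and $\Omega$ and the distinguished triangles on $\DD(J)$ are by definition those of $\DD^J(e)$. We may thus assume $J=e$ in all proofs of this section.

\begin{definition}[cf.\ \cite{BR07,Gro12}]
Let $\ma$ be an additive category with an additive endofunctor $\Sigma$. A \emph{right triangulation} is a class of distinguished triangles $X\to Y\to Z\to\Sigma X$, closed under isomorphisms, with the following properties.
\begin{itemize}
\item[(RT1)] The triangles $0\to X\xrightarrow{\id}X\to0$ are distinguished, and every morphism is the first map of a distinguished triangle.
\item[(RT2)] If $(f,g,h)$ is distinguished, then so is $(g,h,-\Sigma f)$.
\item[(RT3)] A commutative square between the first maps of two distinguished triangles extends to a morphism of triangles.
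\item[(RT4)] If $f_3=f_2f_1$, then there are distinguished triangles $\Delta_k=(f_k,g_k,h_k)$ and morphisms of triangles $(\id,f_2,s)\colon\Delta_1\to\Delta_3$ and $(f_1,\id,v)\colon\Delta_3\to\Delta_2$ such that $(s,v,\Sigma g_1\circ h_2)$ is distinguished.
\end{itemize}
\emph{Left triangulations} are defined dually.
\end{definition}

\begin{theorem}\label{thm_right}
For a strong, additive derivator $\DD$ and a small category $J$, the distinguished right triangles form a right triangulation of $(\DD(J),\Sigma)$, and the distinguished left triangles form a left triangulation of $(\DD(J),\Omega)$.
\end{theorem}
\begin{proof}
By duality it is enough to consider right triangles. The triangles of $LX$, $RX$, and $p^\ast X$ are, respectively,
\[
0\to X\xrightarrow{\id}X\to0,\qquad X\to0\to\Sigma X\xrightarrow{\id}\Sigma X,\qquad X\xrightarrow{\id}X\to0\to\Sigma X.
\]
For the last one note that $\hhom(Cp^\ast X,W)\cong\hhom(p^\ast X,LW)\cong\hhom(X,0)$ for all $W$.

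(RT1) and (RT3). The triangle of $LX$ is the required trivial triangle. By strongness, every morphism is isomorphic to some $f_a$, and every commutative square $f_a\to f_b$ lifts to a map $\phi\colon a\to b$, which gives $\Delta(\phi)$. This proves both axioms. If the square is an isomorphism, then so is $\phi$. Consequently:
\begin{itemize}
\item[(U)] Two distinguished triangles with the same first map are related by an isomorphism of the form $(\id,\id,t)$.
\end{itemize}

(RT4). Up to isomorphism, the square $(\id,f_2)\colon f_1\to f_3$ lifts to a map $\phi\colon a\to b$. Take $\Delta_1=\Delta(a)$, $\Delta_3=\Delta(b)$, and $s=C\phi$. Corollary \ref{cor_oct} supplies $\Delta_2$ and $v$. By (U), the three triangles $\Delta_k$ may even be prescribed.

(RT2). Write $\Delta(a)$ as $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$ and consider
\[
\phi=\col{q_a}{\rho_a}\colon\ a\longrightarrow b=LZ\oplus RX.
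\]
Since $\Delta$ preserves direct sums, $\Delta(\phi)$ is the morphism
\[
\xymatrix@C=3pc{
X\ar[r]^f\ar@{=}[d]&Y\ar[r]^g\ar[d]^g&Z\ar[r]^h\ar[d]^{\binom{1}{h}}&\Sigma X\ar@{=}[d]\\
X\ar[r]_0&Z\ar[r]_-{\binom{1}{0}}&Z\oplus\Sigma X\ar[r]_-{(0,\,1)}&\Sigma X.
}
\]
Corollary \ref{cor_oct} gives distinguished triangles
\[
Y\xrightarrow{g}Z\xrightarrow{g'}W\xrightarrow{h'}\Sigma Y
\qquad\text{and}\qquad
Z\xrightarrow{\binom{1}{h}}Z\oplus\Sigma X\xrightarrow{v}W\to\Sigma Z
\]
with $v\col{1}{0}=g'$ and $h'v=(0,\Sigma f)$. The triangle
\[
Z\xrightarrow{\binom{1}{h}}Z\oplus\Sigma X\xrightarrow{(h,\,-1)}\Sigma X\xrightarrow{0}\Sigma Z
\]
is also distinguished, because the involution $\left(\begin{smallmatrix}1&0\\h&-1\end{smallmatrix}\right)$ of $Z\oplus\Sigma X$ identifies it with $\Delta(p^\ast Z\oplus L\Sigma X)$. By (U) there is an isomorphism $t\colon\Sigma X\to W$ with $v=(th,-t)$. The two equations for $v$ now give
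\[
th=g'\qquad\text{and}\qquad h't=-\Sigma f.
\]
Thus $(\id,\id,t)$ is an isomorphism from $(g,h,-\Sigma f)$ to the distinguished triangle $(g,g',h')$.
\end{proof}

\subsection{The pretriangulation and its canonicity}

\begin{definition}[cf.\ \cite{BR07,Gro12}]
A \emph{pretriangulation} of an additive category consists of an adjunction $\Sigma\dashv\Omega$, a right triangulation for $\Sigma$, and a left triangulation for $\Omega$, subject to two conditions. Consider
\[
\xymatrix{
X\ar[r]^f\ar[d]_\alpha&Y\ar[r]^g\ar@{-->}[d]_\beta&Z\ar[r]^h\ar@{-->}[d]^\gamma&\Sigma X\ar[d]^\delta\\
\Omega Z'\ar[r]_{f'}&X'\ar[r]_{g'}&Y'\ar[r]_{h'}&Z',
}
\]
where the rows are a distinguished right and a distinguished left triangle, and where $\alpha$ and $\delta$ are adjoint.
\begin{itemize}
\item[(PT1)] For every $\beta$ with $\beta f=f'\alpha$ there is a $\gamma$ making the diagram commute.
\item[(PT2)] For every $\gamma$ with $h'\gamma=\delta h$ there is a $\beta$ making the diagram commute.
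\end{itemize}
\end{definition}

\begin{theorem}\label{thm_pre}
For a strong, additive derivator $\DD$ and a small category $J$, the adjunction $\Sigma\dashv\Omega$ and the two triangulations of Theorem \ref{thm_right} form a pretriangulation of $\DD(J)$.
\end{theorem}
\begin{proof}
The description \eqref{eq_adj} of the adjunction is self-dual, so it suffices to prove (PT1). We may assume that the rows are the right triangle of $a$ and the left triangle of $b$, for some $a,b\in\DD([1])$. Extend $a$ and $b$ by zero to $A,B\in\DD([2])$ with $A_{01}=a$ and $B_{12}=b$. Let $q\colon A\to\bar A$ be the reduction and $c\colon\underline{B}\to B$ the coreduction. By Lemma \ref{lem_sequence} and its dual we have $q_1=g$ and $c_1=g'$, and the four diagrams look as follows:
\[
\xymatrix@C=3pc{
A=(X\xrightarrow{f}Y\to0)\ar@{-->}[r]^-x\ar[d]_q&(\Omega Z'\xrightarrow{f'}X'\to0)=\underline{B}\ar[d]^c\\
\bar A=(0\to Z\xrightarrow{h}\Sigma X)\ar@{-->}[r]_-y&(0\to Y'\xrightarrow{h'}Z')=B.
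}
\]
By strongness, $(\alpha,\beta)$ lifts to a map $A_{01}\to\underline{B}_{01}$, and by (K2) this extends to $x\colon A\to\underline{B}$. Since $B$ is reduced, there is a map $y$ with $yq=cx$. Put $\gamma=y_1$. Then $\gamma g=g'\beta$ and $h'\gamma=y_2h$. On the edge $02$ the equation $yq=cx$ reads $Ly_2\circ q_{RX}=c_{LZ'}\circ R\alpha$, so $y_2=\delta$ by \eqref{eq_adj}.
\end{proof}

The universal property also shows that these structures are canonical in the sense of \cite[Proposition 3.9]{Gro12}. For a detailed study of this question in the stable case see \cite{Gro16}.

\begin{proposition}
Let $G\colon\DD\to\DD'$ be a morphism of strong, additive derivators which preserves homotopy colimits. Then each $G_J$ is additive, and there is a canonical isomorphism $G_J\Sigma\cong\Sigma G_J$ with respect to which $G_J$ preserves distinguished right triangles.
\end{proposition}
\begin{proof}
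A morphism which preserves homotopy colimits commutes with all functors $u_!$ \cite[Proposition 2.3]{Gro13}. This property passes to shifts, so let $J=e$. As $G$ preserves finite coproducts, it is additive, and by (K2) it commutes with extensions by zero. Hence it commutes with $T=j_!i_\ast$, compatibly with the identification of top rows, and so it preserves reductions. By uniqueness of reductions we get a natural isomorphism $GC\cong CG$ compatible with $g$. The isomorphism $GR\cong RG$ which is the identity at $0$ is compatible with $\rho$. Together they give $G\Sigma\cong\Sigma G$ and $G\Delta(a)\cong\Delta(Ga)$.
\end{proof}

The proposition and its dual apply to the two halves of any adjunction of strong, additive derivators, and in particular to the adjunctions $u_!\dashv u^\ast\dashv u_\ast$ between shifts of $\DD$.

\section{Monoidal derivators}\label{sec_monoidal}

A \emph{monoidal structure} on a derivator $\DD$ makes it a pseudo-monoid in the Cartesian 2-category of prederivators. The external product of $X\in\DD(J)$ and $Y\in\DD(K)$ is then $X\boxtimes Y=\mathrm{pr}_1^\ast X\otimes\mathrm{pr}_2^\ast Y\in\DD(J\times K)$. We have a \emph{biclosed monoidal derivator} if the functors $X\boxtimes-$ have right adjoints, if the canonical maps
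\begin{equation}\label{eq_mate}
(\id\times u)_!(X\boxtimes Y)\longrightarrow X\boxtimes u_!Y
\end{equation}
are invertible for all $u\colon K\to K'$, and if the same holds in the other variable.

Let $(\mm,\otimes,\SSS)$ be a cofibrantly generated monoidal model category. Thus $\otimes$ has right adjoints $\Hom_l$ and $\Hom_r$ and satisfies the pushout-product axiom, and a cofibrant replacement $Q\SSS\to\SSS$ remains a weak equivalence after tensoring on either side with a cofibrant object. This covers the combinatorial monoidal model categories of \cite{Gro12}, where the adjoints exist by the adjoint functor theorem. We choose $Q$ to be functorial.

The prederivator $\DD_\mm\colon J\mapsto\Ho(\mm^J)$ is a derivator \cite{Cis03}. We equip $\mm^J$ with the projective model structure, in which fibrations and weak equivalences are pointwise and cofibrant diagrams are pointwise cofibrant \cite[Section 11.6]{Hir03}.

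Let $\nn\subseteq\mm$ be the full subcategory of objects which are cofibrant or isomorphic to $\SSS$. The following lemma is due to Kock and To\"en \cite{KT05}.

\begin{lemma}\label{lem_unit}
The subcategory $\nn$ is closed under $\otimes$, and $\otimes\colon\nn\times\nn\to\nn$ preserves weak equivalences.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $-\otimes Y$, and the case $Y\cong\SSS$ is trivial. If $Y$ is cofibrant, then $-\otimes Y$ is left Quillen, so it preserves cofibrant objects and weak equivalences between them. Together with the unit axiom this shows that $QX\otimes Y\to X\otimes Y$ is a weak equivalence for all $X\in\nn$. Now compare a weak equivalence $X\to X'$ in $\nn$ with $QX\to QX'$ and use the two-out-of-three property.
\end{proof}

\begin{lemma}\label{lem_quillen}
If $X\in\mm^J$ is projectively cofibrant, then the pointwise product $X\boxtimes-\colon\mm^K\to\mm^{J\times K}$ is a left Quillen functor.
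\end{lemma}
\begin{proof}
A right adjoint is given by $(UZ)_k=\int_j\Hom_l(X_j,Z_{j,k})$. As it is computed pointwise in $K$, we may assume $K=e$ in checking that it preserves fibrations and acyclic fibrations. Let $i\colon A\to B$ be a cofibration in $\mm$ and $r\colon Z\to Z'$ a fibration in $\mm^J$, one of them acyclic. By adjointness, $i$ has the left lifting property against $Ur$ if and only if $\emptyset\to X$ has it against
\[
\Hom_r(B,Z)\longrightarrow\Hom_r(A,Z)\times_{\Hom_r(A,Z')}\Hom_r(B,Z').
\]
This map of $J$-diagrams is a pointwise acyclic fibration by the adjoint form of the pushout-product axiom \cite[Lemma 4.2.2]{Hov99}, and $X$ is cofibrant.
\end{proof}

\begin{theorem}
For a cofibrantly generated monoidal model category $\mm$, the derived tensor product makes $\DD_\mm$ a biclosed monoidal derivator, which is symmetric if $\mm$ is.
\end{theorem}
\begin{proof}
Let $\EE(J)$ be the localization of $\nn^J$ at the pointwise weak equivalences. Localization commutes with finite products and is 2-functorial. By Lemma \ref{lem_unit}, the pointwise (symmetric) monoidal structures therefore descend to $\EE$, with all their constraints, and commute strictly with restriction. The inclusion $\EE\to\DD_\mm$ is an equivalence of prederivators with inverse $Q$. It transports this structure to one on $\DD_\mm$ with product $QX\otimes QY$.

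It remains to check the conditions on $X\boxtimes-$, the other variable being treated in the same way. We may compute in $\EE$ and assume that $X$ and $Y$ are projectively cofibrant. Then $X\boxtimes-$ is the left derived functor of the left Quillen functor of Lemma \ref{lem_quillen}, so it has a right adjoint.

The ordinary left Kan extension $\Lan_u$ is left Quillen, and $u^\ast$ preserves all weak equivalences. Hence for a cofibrant diagram the ordinary unit $\eta\colon Y\to u^\ast\Lan_uY$ is also the unit of $u_!\dashv u^\ast$. By definition, \eqref{eq_mate} is adjoint to
\[
X\boxtimes\eta\colon\ X\boxtimes Y\longrightarrow(\id\times u)^\ast(X\boxtimes\Lan_uY).
\]
Since each $X_j\otimes-$ preserves colimits, this map exhibits $X\boxtimes\Lan_uY$ as the ordinary left Kan extension of $X\boxtimes Y$ along $\id\times u$. As $X\boxtimes Y$ is cofibrant by Lemma \ref{lem_quillen}, it is again a unit of the derived adjunction. Its adjoint \eqref{eq_mate} is therefore invertible.
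\end{proof}

\end{document}
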